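\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Tac}{T_{\mathrm{ac}}}
\newcommand{\Dsg}{D^{\mathrm{sg}}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{On local ranks, Kim's lemma and disjoint intervals}
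\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrowolski and Hoffmann introduced local ranks $D_Q$, proved them finite in NSOP$_1$ theories, and asked how far finiteness extends. We find the exact boundary for these ranks computed along saturated chains of models. They are all finite if and only if no formula has instances, indexed by the intervals of $\omega$, which are consistent precisely along pairwise disjoint families. The same pattern characterizes the failure of Kim's lemma for strongly bi-invariant types.

The pattern implies the antichain tree property (ATP), and we construct an $\omega$-categorical theory with ATP which omits it. This answers questions of Dobrowolski--Hoffmann and of Hanson.

We also define local ranks whose finiteness characterizes NSOP$_1$ and whose preservation characterizes Kim-independence over models, with no stationarity assumption.
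\end{abstract}

\maketitle

\section{Introduction}
In simplicity theory the local ranks do two jobs. Their finiteness is equivalent to simplicity, and an extension of types is non-forking exactly when it preserves all of them. Kaplan and Ramsey \cite{KR,KR2} showed that much of the theory of forking survives in NSOP$_1$ theories once forking is replaced by Kim-forking, so one would like to have ranks which go with it. Chernikov, Kim and Ramsey defined such a rank in \cite{CKR}. It is finite in NSOP$_1$ theories with existence, but its preservation under non-forking extensions was obtained only for simple theories (see Theorem 4.7 and Question 4.9 there).

Dobrowolski and Hoffmann \cite{DH} proposed ranks $D_Q$, where $Q$ is a finite list of pairs made of a formula and a global type. They proved three things in NSOP$_1$ theories. Every $D_Q$ is finite; a Kim-forking extension lowers some $D_Q$; and a Kim-non-forking extension preserves $D_Q$ \emph{provided} the Morley powers of the types in $Q$ are Kim-stationary. To leave NSOP$_1$ they passed to chains of saturated models and defined a variant $\tilde D_Q$, which they bounded by the burden. This variant is therefore finite in theories of finite burden, and ordinal-valued in NTP$_2$ theories. They asked for the class of theories in which it is finite. In particular they asked whether it is finite in NATP theories and infinite in theories with the antichain tree property ATP of \cite{AK,AKL} (see \cite[Question 6.22]{DH}; we use the numbering of the first arXiv version).

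The closest later work concerns common generalizations of the Kim's lemmas for NSOP$_1$ and NTP$_2$, a subject opened by Kruckman and Ramsey \cite{NKL}. Hanson \cite[Proposition 1.7]{H1} proved that NATP theories satisfy Kim's lemma for \emph{strongly bi-invariant} types. Finiteness of the saturated ranks in NATP theories is a short step from this, although it is not stated there. Hanson asked whether this Kim's lemma characterizes NATP \cite[Question 1.6]{H1}. He later showed that it fails in the presence of a stronger configuration, an infinite \emph{grid} \cite{H2}. So the boundary was known to lie somewhere between ATP and grids. See \cite{JK} for a recent account of these classes.

We locate this boundary. A formula $\varphi(x;y)$ has the \emph{disjoint intervals property} (DIP) if there are tuples $b_I$, indexed by the finite intervals of $\omega$, such that a set of instances $\varphi(x;b_I)$ is consistent exactly when its intervals are pairwise disjoint. Our main result, Theorem \ref{thm:main}, says that the following are equivalent:
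\begin{itemize}
\item no formula has DIP;
\item Kim's lemma holds for strongly bi-invariant types;
\item the saturated version $D^*_Q$ of $D_Q$ is finite for every $Q$.
\end{itemize}
In this case $D^*_Q$ and $\tilde D_Q$ obey the bound proved in \cite{DH} for NSOP$_1$ theories, increased by $1$, and the increase is necessary. Otherwise some $D^*_Q$ is not even ordinal-valued.

ATP is the same pattern restricted to dyadic intervals, and the restriction matters. The generic tree with a family of antichains has ATP but not DIP (Theorem \ref{thm:example}). Thus the two questions of Dobrowolski and Hoffmann have the answers yes and no, respectively, and Hanson's question has a negative answer. The example also separates ATP from grids. It is remarked in \cite{H2} that no separation was known in this part of the hierarchy.

We also improve the link with Kim-independence. For $D_Q$ itself, some stationarity assumption is unavoidable (Remark \ref{rem:stationary}). We therefore change the rank, by putting the parameters of the type at the end of an independent sequence instead of at its beginning. The resulting ranks $K_Q$ do both jobs: they are finite if and only if the theory is NSOP$_1$, and in that case they are preserved exactly by Kim-non-forking extensions of types over models (Theorems \ref{thm:Kfinite} and \ref{thm:Kind}).

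Two converses are not proved here. We do not know whether DIP forces some $\tilde D_Q$ to be infinite, nor whether the absence of DIP makes $D_Q$ finite when no saturation is imposed (Question \ref{q:open}).

Section \ref{sec:basics} fixes terminology and lists the results we quote. Section \ref{sec:rank} recalls the ranks of \cite{DH} and introduces $K_Q$. The main theorem is proved in Section \ref{sec:beyond}, and the example occupies Section \ref{sec:example}.

\section{Basics about Kim-dividing}\label{sec:basics}
Throughout, $T$ is a complete, possibly many-sorted, $\CL$-theory with monster model $\FC$. Sets and models are small, and $x,y$ are finite tuples of variables.

\begin{definition}
Let $q(y)$ be a global $A$-invariant type and let $\varphi(x;y)\in\CL(A)$.
\begin{enumerate}
\item For $B\supseteq A$, a sequence $(b_i)_i$ is \emph{Morley in $q$ over $B$} if $b_i\models q|_{Bb_{<i}}$ for all $i$. Those of length $n$ are the realizations of $q^{\otimes n}|_B$, where $q^{\otimes n}$ is a global $A$-invariant type.
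\item Let $C_{\varphi,q}\leqslant\omega$ be the supremum of all $k$ such that $\{\varphi(x;b_i): i<k\}$ is consistent, where $(b_i)_{i<\omega}$ is Morley in $q$. It depends neither on the sequence nor on the base. We say that $\varphi$ \emph{$q$-divides} if $C_{\varphi,q}<\omega$.
\item The formula $\varphi(x;b)$ \emph{Kim-divides over $A$} if $\varphi$ $r$-divides for some global $A$-invariant $r\supseteq\tp(b/A)$. A formula \emph{Kim-forks over $A$} if it implies a finite disjunction of such formulas. We write $a\ind^K_A B$ if no formula in $\tp(a/AB)$ Kim-forks over $A$.
\end{enumerate}
\end{definition}

If $\tp(a/AB)$ has a global $A$-invariant extension, then it does not fork over $A$, and so $a\ind^K_A B$.

\begin{definition}[{\cite[Section 6]{DH}}]
Let $p(y)\in S(A)$. An \emph{$A$-invariant semi-global extension} of $p$ is a complete type $r\supseteq p$ over $A\cup p(\FC)$ which is fixed by $\aut(\FC/A)$.
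\end{definition}

If $\bar d$ is a sequence of realizations of $p$ and $c\models r|_{A\bar d}$, then $\tp(\bar dc/A)$ depends only on $\tp(\bar d/A)$. So Morley sequences in $r$ and $r$-dividing are defined as before. A global invariant type restricts to a semi-global one with the same Morley sequences over $A$.

We use NSOP$_1$ only through the following results.

\begin{fact}\label{fact:nsop}
$T$ is NSOP$_1$ if and only if, for every model $M$, whenever $\varphi(x;b)$ Kim-divides over $M$, the formula $\varphi$ $q$-divides for every global $M$-invariant $q\supseteq\tp(b/M)$ \cite[Theorem 3.16]{KR}. If $T$ is NSOP$_1$ and $M$ is a model, then:
\begin{enumerate}
\item a formula which Kim-forks over $M$ Kim-divides over $M$ \cite[Proposition 3.19]{KR};
\item (extension) if $a\ind^K_M B$, then for every $C$ there is $a'\equiv_{MB}a$ with $a'\ind^K_M BC$ \cite[Proposition 3.20]{KR};
\item (symmetry) $a\ind^K_M b$ if and only if $b\ind^K_M a$ \cite[Theorem 5.16]{KR};
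\item (witnessing) if $(b_i)_{i<\omega}$ is $M$-indiscernible, $b_i\ind^K_M b_{<i}$ for all $i$, and $\varphi(x;b_0)$ Kim-divides over $M$, then $\{\varphi(x;b_i):i<\omega\}$ is inconsistent \cite[Theorem 5.1]{KR2}.
\end{enumerate}
Here $a$ and $b$ in (2) and (3) may be infinite tuples.
\end{fact}

\begin{definition}[\cite{H1}]
A global $A$-invariant type $q$ is \emph{strongly $A$-bi-invariant} if for all $n<\omega$, $B\supseteq A$ and $\bar b\models q^{\otimes n}|_B$, the type $\tp(B/A\bar b)$ has a global $A$-invariant extension.
\end{definition}

Call a model $M\supseteq N$ \emph{$\omega$-saturated over $N$} if, for each finite $m\subseteq M$, it realizes every type over $Nm$ in finitely many variables. This holds if $M$ is $|N|^+$-saturated, and it is preserved by unions of chains. The next observation is essentially \cite[Fact 0.4]{H1}.

\begin{lemma}\label{lem:heir}
Let $q$ be $N$-invariant and let $M$ be $\omega$-saturated over $N$. If $\bar b\models q^{\otimes n}|_{MC}$, then $\tp(C/M\bar b)$ is finitely satisfiable in $M$. In particular, $q$ is strongly $M$-bi-invariant.
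\end{lemma}

\begin{proof}
Suppose $\models\theta(c,\bar b,m)$ with $c\subseteq C$ and $m\subseteq M$ finite. Pick $c'\subseteq M$ with $c'\equiv_{Nm}c$. Since $q^{\otimes n}$ is $N$-invariant, $\models\theta(c',\bar b,m)$. Finally, a type finitely satisfiable in $M$ has a global extension finitely satisfiable in $M$, and such an extension is $M$-invariant.
\end{proof}

The last fact is a special case of Kim's lemma for strictly invariant types, due to Chernikov and Kaplan.

\begin{fact}[{\cite[Lemma 3.14]{CK}}]\label{fact:CK}
Assume that $T$ is NIP. Let $q$ be a global type which is both an heir and a coheir over a model $M$, and let $b\models q|_M$. If $\theta(x;b)$ divides over $M$, then $\theta$ $q$-divides.
\end{fact}

\section{Rank}\label{sec:rank}
\subsection{Definition and basic properties}
Let $Q=\big((\varphi_j(x;y_j),q_j(y_j))\big)_{j<n}$, where $\varphi_j\in\CL$ and each $q_j$ is a global type invariant over some small set. Put
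$$C_Q:=\sum\{C_{\varphi_j,q_j}: j<n,\ C_{\varphi_j,q_j}<\omega\}<\omega.$$

\begin{definition}\label{def:rank}
For a partial type $\pi(x)$, we write $D^*_Q(\pi)\geqslant\lambda$ if there are $\eta\in n^\lambda$ and $(b^\alpha,M^\alpha)_{\alpha<\lambda}$ such that:
\begin{enumerate}
\item $(M^\alpha)_{\alpha<\lambda}$ is a continuous chain of models, $\dom(\pi)\subseteq M^0$, and every $q_j$ is $M^0$-invariant;
\item for $\alpha+1<\lambda$, the model $M^{\alpha+1}$ contains $b^\alpha$ and is $|M^\alpha|^+$-saturated;
\item $b^\alpha\models q_{\eta(\alpha)}|_{M^\alpha}$ for all $\alpha$;
\item $\pi(x)\cup\{\varphi_{\eta(\alpha)}(x;b^\alpha):\alpha<\lambda\}$ is consistent;
\item $\varphi_{\eta(\alpha)}(x;b^\alpha)$ Kim-divides over $M^\alpha$ for all $\alpha$.
\end{enumerate}
The rank $D^*_Q(\pi)$ is the supremum of such $\lambda$, or $\infty$ if they are unbounded. The rank $\Dsg_Q$ is defined in the same way, with (5) weakened to:
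\begin{enumerate}
\item[(5$'$)] for all $\alpha$, the formula $\varphi_{\eta(\alpha)}$ $r_\alpha$-divides for some $M^\alpha$-invariant semi-global extension $r_\alpha$ of $\tp(b^\alpha/M^\alpha)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:compare}
The rank $D^*_Q$ is the version of $D_Q$ given in \cite[Remark 3.2]{DH}. Dropping saturation from (2) gives $D_Q$ as in \cite[Definition 3.1]{DH}.

The rank $\tilde D_Q$ of \cite[Definition 6.10]{DH} counts those witnesses for $\Dsg_Q$ which meet further requirements. Namely, $M^{\alpha+1}$ is strongly $|M^\alpha|^+$-homogeneous and contains a Morley sequence in $r_\alpha$ passing through $b^\alpha$, and $r_\alpha$ is fixed by every automorphism over $M^0$ which preserves $M^\alpha$ setwise. Hence in any theory
$$D^*_Q\leqslant D_Q,\qquad D^*_Q\leqslant\Dsg_Q,\qquad \tilde D_Q\leqslant\Dsg_Q.$$
In NSOP$_1$ theories $D_Q=D^*_Q=\tilde D_Q\leqslant C_Q$, by \cite[Remark 3.2, Corollary 3.11 and Proposition 6.11]{DH}.
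\end{remark}

\begin{example}\label{ex:dlo}
The bound $C_Q$ already fails for dense linear orders. Fix an irrational cut of $\mathbb Q$ and let $\varphi(x;y_1y_2)$ be $y_1<x<y_2$. Let $q$ place $y_1$ immediately above the lower part of the cut, and $y_2$ immediately below the upper part. Morley sequences in $q$ consist of nested intervals, so $C_Q=0$ for $Q=((\varphi,q))$. Let $r$ place both $y_1<y_2$ immediately above the lower part. Then $r$ is $\mathbb Q$-invariant, $r|_{\mathbb Q}=q|_{\mathbb Q}$, and $\varphi$ $r$-divides. So $D^*_Q(x=x)\geqslant1$ and $\tilde D_Q(x=x)\geqslant1$.
\end{example}

\subsection{Rank vs Kim-independence}
The next remark explains why the ranks above cannot detect Kim-independence exactly; compare \cite[Example 4.1]{DH}.

\begin{remark}\label{rem:stationary}
Let $q$ be a non-realized global $M$-invariant type and let $Q=((x=y,q))$. For $N\succeq M$, the definition gives that $D^*_Q(\tp(a/N))\geqslant1$ if and only if $a\models q|_N$. So if $D^*_Q$ is preserved by the Kim-non-forking extensions of $q|_M$, then $q|_N$ is the only such extension over $N$. In the random graph this fails for every non-realized $q$.
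\end{remark}

We now replace global types by types over a model $M$. By a \emph{list over $M$} we mean $Q=\big((\varphi_j(x;y_j),p_j(y_j))\big)_{j<n}$, where $\varphi_j\in\CL$, $p_j\in S(M)$, and $\varphi_j(x;b)$ Kim-divides over $M$ for $b\models p_j$.

\begin{definition}\label{def:K}
Let $Q$ be a list over $M$, let $\pi(x)$ be a set of formulas and let $\lambda<\omega$. We write $K_Q(\pi)\geqslant\lambda$ if there are $\eta\in n^\lambda$ and $(b_i)_{i<\lambda}$ such that:
\begin{enumerate}
\item $b_i\models p_{\eta(i)}$ and $b_{<i}\ind^K_M b_i$ for all $i<\lambda$;
\item $b_{<\lambda}\ind^K_M\dom(\pi)$;
\item $\pi(x)\cup\{\varphi_{\eta(i)}(x;b_i):i<\lambda\}$ is consistent.
\end{enumerate}
The rank $K_Q(\pi)\leqslant\omega$ is the supremum of such $\lambda$. It is $-1$ if $\pi$ is inconsistent.
\end{definition}

Condition (2) makes $\dom(\pi)$ the \emph{last} term of the independent sequence. Since $\ind^K$ need not satisfy base monotonicity, this differs from asking that each $b_i$ be independent from $\dom(\pi)b_{<i}$.

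A subsequence of a witness is a witness. Moreover, for fixed $\eta$ and a fixed set $B$, condition (1) and the condition $b_{<\lambda}\ind^K_M B$ are type-definable. Indeed, $\tp(b_i/M)$ is prescribed, so they only ask that certain fixed formulas fail.

\begin{theorem}\label{thm:Kfinite}
$T$ is NSOP$_1$ if and only if $K_Q(x=x)<\omega$ for every model $M$, every $x$ and every list $Q$ over $M$.
\end{theorem}

\begin{proof}
Suppose that $T$ is NSOP$_1$ and $K_Q(x=x)=\omega$. By the pigeonhole principle, there are arbitrarily long witnesses which use a single pair $(\varphi,p)$. By type-definability, Ramsey's theorem and compactness, there is an $M$-indiscernible sequence $(b_i)_{i<\omega}$ in $p$ such that $b_{<i}\ind^K_M b_i$ for all $i$ and $\{\varphi(x;b_i):i<\omega\}$ is consistent. This contradicts symmetry and witnessing.

If $T$ has SOP$_1$, Fact \ref{fact:nsop} gives a model $M$, a formula $\varphi(x;b)$ which Kim-divides over $M$, and a global $M$-invariant $q\supseteq\tp(b/M)$ such that $\varphi$ does not $q$-divide. We may assume that $\varphi\in\CL$, by adding its parameters to $b$. Let $(b_i)_{i<\lambda}$ be a Morley sequence in $q$ over $M$, listed in reverse order. Then $\tp(b_{<i}/Mb_i)$ extends to a power of $q$, so $b_{<i}\ind^K_M b_i$. Hence $K_Q(x=x)=\omega$ for $Q=((\varphi,q|_M))$.
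\end{proof}

\begin{lemma}\label{lem:Kbasic}
Let $T$ be NSOP$_1$ and let $Q$ be a list over $M$.
\begin{enumerate}
\item If $\pi\vdash\pi'$, then $K_Q(\pi)\leqslant K_Q(\pi')$.
\item $K_Q(\pi\cup\{\psi_0\vee\psi_1\})=\max_{i<2}K_Q(\pi\cup\{\psi_i\})$.
\item There is a finite $\pi_0\subseteq\pi$ with $K_Q(\pi_0)=K_Q(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By extension, a witness for $\pi$ can be moved over $M\cup\dom(\pi)$ so that it becomes Kim-independent from any given set. Taking this set to be $\dom(\pi')$ gives (1). In (2), the inequality $\geqslant$ follows from (1), and a witness for the disjunction is a witness for one of the disjuncts.

For (3), let $\lambda=K_Q(\pi)+1$ and suppose that every finite $\pi_0\subseteq\pi$ has a witness of length $\lambda$. These witnesses may be taken Kim-independent from $\dom(\pi)$. As $n^\lambda$ is finite, a single $\eta$ serves for all $\pi_0$. Type-definability and compactness give $K_Q(\pi)\geqslant\lambda$, a contradiction.
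\end{proof}

\begin{theorem}\label{thm:Kind}
Let $T$ be NSOP$_1$, let $M$ be a model and let $M\subseteq B$. Then
$$a\ind^K_M B\quad\iff\quad K_Q(\tp(a/B))=K_Q(\tp(a/M))\text{ for every list $Q$ over }M.$$
\end{theorem}

\begin{proof}
Assume $a\ind^K_M B$. By Lemma \ref{lem:Kbasic}(1), it is enough to turn a witness $\bar b=(b_i)_{i<\lambda}$ for $\tp(a/M)$ into one for $\tp(a/B)$. Moving $\bar b$ over $M$, we may assume $\models\varphi_{\eta(i)}(a;b_i)$ for all $i$. By symmetry $B\ind^K_M a$, so extension gives $B'\equiv_{Ma}B$ with $B'\ind^K_M a\bar b$. Choose $\bar b'$ with $B\bar b'\equiv_{Ma}B'\bar b$. Then $\bar b'\ind^K_M B$ by symmetry, and $a$ still satisfies the formulas $\varphi_{\eta(i)}(x;b'_i)$. So $\bar b'$ is a witness for $\tp(a/B)$.

Now assume that $a\ind^K_M B$ fails. By Fact \ref{fact:nsop}(1), some $\varphi(x;b)\in\tp(a/B)$ Kim-divides over $M$. Let $Q=((\varphi,\tp(b/M)))$. The rank $\lambda=K_Q(\tp(a/B))$ is finite; let $(b_i)_{i<\lambda}$ be a witness and put $b_\lambda:=b$. Condition (2) gives $b_{<\lambda}\ind^K_M b_\lambda$. Also $b_{\leqslant\lambda}\ind^K_M M$, since types over models have invariant extensions. Finally, $\tp(a/M)\cup\{\varphi(x;b_i):i\leqslant\lambda\}$ is contained in the consistent set $\tp(a/B)\cup\{\varphi(x;b_i):i<\lambda\}$. Hence $K_Q(\tp(a/M))\geqslant\lambda+1$.
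\end{proof}

\section{Beyond NATP}\label{sec:beyond}
In this section $T$ is arbitrary.

\subsection{Disjoint intervals}
An \emph{interval} is a set $[i,j]\subseteq\omega$ with $i\leqslant j<\omega$.

\begin{definition}
A formula $\varphi(x;y)\in\CL$ has the \emph{disjoint intervals property} (DIP) if there are tuples $b_I$, indexed by intervals, such that for every set $\CX$ of intervals
$$\{\varphi(x;b_I):I\in\CX\}\text{ is consistent}\iff\text{the members of $\CX$ are pairwise disjoint}.$$
The theory $T$ has DIP if some formula does, and is \emph{NDIP} otherwise.
\end{definition}

Requiring consistency exactly for pairwise \emph{intersecting} families gives SOP$_3$ instead; see \cite{KRS} and \cite[Section 3]{Ba}.

\begin{remark}\label{rem:atp}
Recall that $\varphi(x;y)$ has \emph{ATP} if there are $(b_\nu)_{\nu\in2^{<\omega}}$ such that $\{\varphi(x;b_\nu):\nu\in Y\}$ is consistent exactly when $Y$ is an antichain. To $\nu\in2^{\leqslant m}$ assign the interval of numbers below $2^m$ whose $m$-digit binary expansion begins with $\nu$. Antichains correspond to pairwise disjoint families, so by compactness DIP implies ATP. Hence NDIP contains NATP, which in turn contains NSOP$_1$ and NTP$_2$ \cite[Section 4]{AK}.
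\end{remark}

To obtain DIP it is enough to compare intervals with the points inside them.

\begin{lemma}\label{lem:points}
Let $\varphi(x;y)$ be a formula, possibly with parameters, and let $n\geqslant1$. Suppose that tuples $a_t$, for $t<\omega$, and $b_I$, for intervals $I$, satisfy the following.
\begin{enumerate}
\item The set $\{\varphi(x;a_t):t\in F\}\cup\{\varphi(x;b_I):I\in\CX\}$ is consistent whenever $F\subseteq\omega$ is finite and $\CX$ is a finite set of intervals disjoint from $F$ and from each other.
\item The set $\{\varphi(x;a_t):t\in F\}\cup\{\varphi(x;b_I)\}$ is inconsistent whenever $F\subseteq I$ and $|F|=n$.
\end{enumerate}
Then $T$ has DIP.
\end{lemma}

\begin{proof}
Let $\psi(x;y_0\ldots y_n):=\bigwedge_{l\leqslant n}\varphi(x;y_l)$; the parameters of $\varphi$ can be appended to the tuples at the end. By compactness, it suffices to realize the pattern on finitely many distinct intervals $I_s=[i_s,j_s]$, $s<m$.

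Cut $\omega$ into consecutive blocks $W_0<W_1<\cdots$ of $mn+1$ elements each. Choose pairwise disjoint sets $F_s\subseteq W_{i_s}\setminus\{\max W_{i_s}\}$, each made of $n$ consecutive numbers. Put
$$J_s:=[\max F_s+1,\ \max W_{j_s}],\qquad c_s:=\big(b_{J_s},(a_t)_{t\in F_s}\big).$$
The sets $F_s$ and $J_s$ are disjoint and lie in $\bigcup_{i\in I_s}W_i$. So by (1), the formulas $\psi(x;c_s)$ are consistent along any pairwise disjoint family of the $I_s$.

Suppose that $s\neq s'$ and $I_s\cap I_{s'}\neq\emptyset$, say with $F_s<F_{s'}$. Then $i_s\leqslant i_{s'}\leqslant j_s$, so $F_{s'}\subseteq J_s$. By (2), $\psi(x;c_s)\wedge\psi(x;c_{s'})$ is inconsistent.
\end{proof}

\subsection{Intervals vs Kim's lemma}
The next proposition strengthens \cite[Proposition 1.7(2)]{H1}, whose conclusion is ATP. The use of bi-invariance in Step 2 comes from that proof. Moving a maximal consistent tail into the parameters, as in Steps 1 and 3, is a device familiar from the study of SOP$_1$ (see \cite[Section 2]{KR}).

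\begin{proposition}\label{prop:toDIP}
Let $q(y)$ be strongly $A$-bi-invariant, let $r$ be an $A$-invariant semi-global extension of $q|_A$, and let $\varphi(x;y)\in\CL(A)$. If $\varphi$ $r$-divides but does not $q$-divide, then $T$ has DIP.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{choosing a tail.}
Let $(e_i)_{i<n}$ be Morley in $q$ over $A$, and let $c_i\models r|_{Ae_{<n}c_{<i}}$ for $i<l$. Call the pair $(n,l)$ \emph{consistent} if
$$\{\varphi(x;e_i):i<n\}\cup\{\varphi(x;c_i):i<l\}$$
is consistent. By invariance, this does not depend on the choices.

Every $(n,0)$ is consistent, since $\varphi$ does not $q$-divide. Some $(1,k)$ is inconsistent, since $\varphi$ $r$-divides. So we can fix $l\geqslant0$ and $n\geqslant1$ such that $(n',l)$ is consistent for all $n'$, while $(n,l+1)$ is inconsistent.

\smallskip\noindent
\textbf{Step 2:} \emph{points and intervals.}
We construct $a_j$ and $(b_{[i,j]})_{i\leqslant j}$ by induction on $j$. Write
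$$B_j:=A\cup\{a_t:t<j\}\cup\{b_{[i,t]}:i\leqslant t<j\}.$$
The requirements are
\begin{equation}\label{eq:req}
a_j\models q|_{B_j},\qquad b_{[i,j]}\models q|_{B_i},\qquad b_{[i,j]}\models r|_{Aa_i\ldots a_j}.
\end{equation}

At stage $j$, choose $a_j\models q|_{B_j}$. Fix $i\leqslant j$. The sequence $\bar a=(a_i,\ldots,a_j)$ is Morley in $q$ over $B_i$. By strong bi-invariance, $\tp(B_i/A\bar a)$ extends to a global $A$-invariant type $s$. Take $b\models r|_{A\bar a}$ and then $B'\models s|_{A\bar ab}$. Since $b\equiv_A a_i$ and $s$ is $A$-invariant, we have $bB'\equiv_A a_iB'$.

Let $\sigma\in\aut(\FC/A\bar a)$ send $B'$ to $B_i$, and put $b_{[i,j]}:=\sigma(b)$. Then $b_{[i,j]}\models r|_{A\bar a}$ and $b_{[i,j]}\equiv_{B_i}a_i$. Thus \eqref{eq:req} holds.

\smallskip\noindent
\textbf{Step 3:} \emph{adding the tail.}
All the tuples constructed realize $q|_A$. So for $B=\bigcup_jB_j$ we can choose $c_i\models r|_{Bc_{<i}}$ for $i<l$. We check that
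$$\varphi'(x;y):=\varphi(x;y)\wedge\bigwedge_{i<l}\varphi(x;c_i)$$
satisfies the assumptions of Lemma \ref{lem:points}.

Take finitely many pairwise disjoint points and intervals, and list the corresponding tuples from left to right. A tuple whose point or interval starts at $i$ realizes $q|_{B_i}$, and all earlier tuples lie in $B_i$. So the list is a Morley sequence in $q$ over $A$. As every $(n',l)$ is consistent, condition (1) holds.

Now let $F\subseteq I$ have $n$ elements. Then $(a_t)_{t\in F}$ is Morley in $q$ over $A$. By \eqref{eq:req}, the sequence $(b_I,c_0,\ldots,c_{l-1})$ is Morley in $r$ over $A\cup\{a_t:t\in F\}$. As $(n,l+1)$ is inconsistent, condition (2) holds.
\end{proof}

We turn to the converse. Hanson obtains a failure of Kim's lemma of the same kind from an infinite grid \cite{H2}.

\begin{proposition}\label{prop:fromDIP}
Suppose that $\varphi(x;y)$ has DIP. Then there are a model $N$ and a global type $q(y)$, finitely satisfiable in $N$, with the following properties.
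\begin{enumerate}
\item $\varphi$ does not $q$-divide.
\item For every model $M$ which is $\omega$-saturated over $N$, there is a global $r\supseteq q|_M$, finitely satisfiable in $M$, such that $\varphi(x;d_0)\wedge\varphi(x;d_1)$ is inconsistent whenever $(d_0,d_1)$ is Morley in $r$ over $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ contain a witness $(b_I)_I$ for DIP, and let $\mathcal U$ be a non-principal ultrafilter on $\omega$. Define global types
$$p_i:=\lim_{j\to\mathcal U}\tp(b_{[i,j]}/\FC),\qquad q:=\lim_{i\to\mathcal U}p_i.$$
They are finitely satisfiable in $N$. Note that
\begin{equation}\label{eq:right}
\text{if $\models\theta(b_J)$ for all intervals $J$ with $\min J$ large enough, then }\theta(y)\in q.
\end{equation}

(1) Let $(d_s)_{s<\omega}$ be Morley in $q$ over $N$. We show by induction on $m$ that, for every finite pairwise disjoint family $\CX$, the formula
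$$\Phi_{m,\CX}(x):=\bigwedge_{s<m}\varphi(x;d_s)\wedge\bigwedge_{I\in\CX}\varphi(x;b_I)$$
is consistent. For $m=0$ this is part of DIP. Assume it for $m$. Then $\exists x\,(\Phi_{m,\CX}(x)\wedge\varphi(x;y))$ holds of $b_J$ whenever $J$ lies to the right of $\CX$. By \eqref{eq:right} this formula belongs to $q$, so it holds of $d_m$.

(2) Let $\chi(y,y'):=\neg\exists x\,(\varphi(x;y)\wedge\varphi(x;y'))$. Let $Z$ be the set of tuples from $M$ which realize $p_i|_N$ for some $i$.

Suppose that $e\in Z$ realizes $p_i|_N$, and let $J$ be an interval with $\min J>i$. For all large $j$, the intervals $[i,j]$ and $J$ are distinct and meet. Hence $\chi(y,b_J)\in p_i$, that is, $\models\chi(e,b_J)$. By \eqref{eq:right},
\begin{equation}\label{eq:Z}
\chi(e,y)\in q|_M\quad\text{for every }e\in Z.
\end{equation}

Any formula $\theta(y,m)\in q|_M$ belongs to some $p_i$. Since $M$ realizes $p_i|_{Nm}$, the formula has a solution in $Z$. Therefore $q|_M$ extends to a global type $r$ which is finitely satisfiable in $Z$. If $d_0\models q|_M$, then by \eqref{eq:Z} every element of $Z$ satisfies $\chi(y,d_0)$. So $\chi(y,d_0)\in r$, as required.
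\end{proof}

\subsection{Where the rank is finite}

\begin{theorem}\label{thm:main}
The following are equivalent for a complete theory $T$.
\begin{enumerate}
\item $T$ is NDIP.
\item (Kim's lemma for strongly bi-invariant types) For every set $A$, if $\varphi(x;b)$ Kim-divides over $A$, then $\varphi$ $q$-divides for every strongly $A$-bi-invariant $q\supseteq\tp(b/A)$.
\item $\Dsg_Q(\pi)\leqslant1+C_Q$ for all $Q$ and $\pi$.
\item $D^*_Q(x=x)<\omega$ for all $x$ and $Q$.
\item $D^*_Q(x=x)<\infty$ for all $x$ and $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Proposition \ref{prop:toDIP}.

(2)$\Rightarrow$(1). If $T$ has DIP, take $N$ and $q$ from Proposition \ref{prop:fromDIP}, and an $|N|^+$-saturated $M\succeq N$. By Lemma \ref{lem:heir}, $q$ is strongly $M$-bi-invariant. For $b\models q|_M$, the formula $\varphi(x;b)$ Kim-divides over $M$, but $\varphi$ does not $q$-divide.

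(1)$\Rightarrow$(3). Initial segments of witnesses are witnesses, so it suffices to bound the length of a finite witness $\eta$, $(b^\alpha,M^\alpha)_{\alpha<\lambda}$. Let $0<\alpha<\lambda$ and $j=\eta(\alpha)$. The model $M^\alpha$ is $|M^0|^+$-saturated, so $q_j$ is strongly $M^\alpha$-bi-invariant by Lemma \ref{lem:heir}. By condition (5$'$) and Proposition \ref{prop:toDIP}, we get $C_{\varphi_j,q_j}<\omega$.

We now count as in \cite[Lemma 3.10]{DH}. For fixed $j$, the tuples $b^\alpha$ with $\eta(\alpha)=j$ form a Morley sequence in $q_j$ over $M^0$, along which $\varphi_j$ is consistent. So there are at most $C_{\varphi_j,q_j}$ of them. Summing over the indices $j$ used at stages $\alpha>0$ gives $\lambda-1\leqslant C_Q$.

(3)$\Rightarrow$(4)$\Rightarrow$(5) is immediate from Remark \ref{rem:compare}.

(5)$\Rightarrow$(1). Suppose that $\varphi$ has DIP. Take $N$ and $q$ from Proposition \ref{prop:fromDIP}, and let $Q=((\varphi,q))$. Fix an ordinal $\lambda$. Let $M^0\succeq N$ be $|N|^+$-saturated. Given $M^\alpha$, choose $b^\alpha\models q|_{M^\alpha}$ and an $|M^\alpha|^+$-saturated model $M^{\alpha+1}\supseteq M^\alpha b^\alpha$. Take unions at limit stages.

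Every $M^\alpha$ is $\omega$-saturated over $N$, so $\varphi(x;b^\alpha)$ Kim-divides over $M^\alpha$ by Proposition \ref{prop:fromDIP}(2). The sequence $(b^\alpha)_{\alpha<\lambda}$ is Morley in $q$ over $N$, so $\{\varphi(x;b^\alpha):\alpha<\lambda\}$ is consistent by Proposition \ref{prop:fromDIP}(1). Hence $D^*_Q(x=x)\geqslant\lambda$.
\end{proof}

\begin{corollary}\label{cor:tilde}
If $T$ is NDIP, in particular if $T$ is NATP or NTP$_2$, then
$$\tilde D_Q(\pi)\leqslant1+C_Q<\omega$$
for all $Q$ and $\pi$. The summand $1$ cannot be omitted.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main}, Remarks \ref{rem:compare} and \ref{rem:atp}, and Example \ref{ex:dlo}.
\end{proof}

If $T$ has DIP, then some $D_Q(x=x)$ equals $\infty$, because $D^*_Q\leqslant D_Q$. So for each of $D_Q$ and $\tilde D_Q$ we have one half of the characterization.

\begin{question}\label{q:open}
Is $D_Q$, defined without saturation, finite in every NDIP theory? Does DIP imply that some $\tilde D_Q(x=x)$ is infinite?
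\end{question}

\section{Example with ATP where rank is finite}\label{sec:example}
\subsection{Trees with antichains}
By a \emph{tree} we mean a meet-semilattice $(P,\leqslant,\sqcap)$ with a least element $0$, in which the elements below any given point are linearly ordered. A \emph{subtree} is a subset containing $0$ and closed under $\sqcap$. ``Below'' always means $\leqslant$.

\begin{definition}
An \emph{antichain structure} consists of a tree $P$, a possibly empty set $X$, a relation $R\subseteq X\times P$ and a function $f\colon X\times P\to P$ such that:
\begin{enumerate}
\item for each $c\in X$, the set $\{u\in P:R(c,u)\}$ is an antichain;
\item $f(c,v)$ is the unique $u\leqslant v$ with $R(c,u)$ if there is one, and $f(c,v)=v$ otherwise.
\end{enumerate}
We use the language $\{0,\sqcap,R,f\}$ with sorts $P$ and $X$.
\end{definition}

These conditions are universal. Besides the tree axioms, they say that $f(c,v)\leqslant v$, that $R(c,u)$ and $u\leqslant v$ imply $f(c,v)=u$, and that $R(c,f(c,v))$ or $f(c,v)=v$. We call elements of the sort $P$ \emph{points}, and write $\langle Y\rangle$ for the substructure generated by $Y$.

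\begin{lemma}\label{lem:generated}
Let $0\in P_0\subseteq P$ and $X_0\subseteq X$. Then $X(\langle P_0X_0\rangle)=X_0$, and the points of $\langle P_0X_0\rangle$ are the elements $u\sqcap u'$ and $f(c,u)$ with $u,u'\in P_0$ and $c\in X_0$. In particular, each of them lies below a point of $P_0$.
\end{lemma}

\begin{proof}
It suffices to check that the listed points are closed under the operations. Let $v\leqslant u$ and $v'\leqslant u'$ be two of them, with $u,u'\in P_0$. Then $f(c,v)$ is $v$ or $f(c,u)$. Both $v$ and $v'$ are comparable with $u\sqcap u'$. If both are above it, then $v\sqcap v'=u\sqcap u'$. Otherwise $v$ and $v'$ have a common upper bound, so their meet is one of them.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $S$ be a tree, and let $(E_s)_s$ be antichain structures such that each $P(E_s)$ is a subtree of $S$. Suppose that for all $s\neq s'$, the structures $E_s$ and $E_{s'}$ have a common substructure $A$ such that:
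\begin{enumerate}
\item $X(E_s)\cap X(E_{s'})=X(A)$;
\item for all $v\in P(E_s)$ and $v'\in P(E_{s'})$, the meet $v\sqcap v'$ lies below a point of $A$.
\end{enumerate}
Then there is an antichain structure with tree $S$ which contains every $E_s$ as a substructure.
\end{lemma}

\begin{proof}
Put $X:=\bigcup_sX(E_s)$ and $R:=\bigcup_sR^{E_s}$.

\smallskip\noindent
\textbf{Claim.} If $c\in X(E_s)$, $R(c,u)$ and $u\leqslant v\in P(E_s)$, then $u\in P(E_s)$ and $R^{E_s}(c,u)$.

\smallskip\noindent
\emph{Proof of the claim.} We may assume $R^{E_{s'}}(c,u)$ for some $s'\neq s$. Let $A$ be the given common substructure. By (1), $c\in X(A)$. By (2), $u=u\sqcap v\leqslant w$ for some $w\in P(A)$. Then $u=f^{E_{s'}}(c,w)\in P(A)$. So $R(c,u)$ holds in $A$, and hence in $E_s$. This proves the claim.

\smallskip
Suppose $R(c,u)$, $R(c,v)$ and $u\leqslant v$. Choose $s$ with $R^{E_s}(c,v)$. The claim gives $R^{E_s}(c,u)$, so $u=v$. Thus $R$ defines antichains, and it determines a function $f$. By the claim, $R$ and $f$ restrict on each $E_s$ to $R^{E_s}$ and $f^{E_s}$.
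\end{proof}

\begin{proposition}\label{prop:fraisse}
The finite antichain structures form a Fra\"iss\'e class. The theory $\Tac$ of its limit is $\omega$-categorical, eliminates quantifiers and has ATP.
\end{proposition}

\begin{proof}
The class is closed under substructures. To prove amalgamation, let $A\subseteq B_0,B_1$ be finite, with $B_0\cap B_1=A$. View finite trees as rooted graphs. The points of $B_i$ lying below a point of $A$ form a subdivision $H_i$ of $P(A)$, because $P(A)$ contains the root and is closed under meets. The remaining points of $B_i$ form branches hanging from $H_i$.

Subdivide each edge of $P(A)$ by the new points of $H_0$ on it, followed by those of $H_1$. Then attach the branches from $B_0$ and from $B_1$, disjointly, at their original points. The resulting tree $S$ has $P(B_0)$ and $P(B_1)$ as subtrees. The meet of a point of $B_0$ and a point of $B_1$ lies in $H_0\cup H_1$. So Lemma \ref{lem:glue} provides an amalgam. Joint embedding is amalgamation over $\{0\}$.

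By Lemma \ref{lem:generated} the class is uniformly locally finite. Hence its limit is $\omega$-categorical and eliminates quantifiers \cite[Theorem 7.4.1]{Ho}. By compactness, every small antichain structure embeds into the monster model, and the embedding can be chosen to extend any given embedding of a substructure. Apply this to the tree $2^{<\omega}$, with one element of $X$ for each of its antichains. It follows that $R(x;y)$ has ATP.
\end{proof}

\subsection{Omitting the intervals}

\begin{theorem}\label{thm:example}
The theory $\Tac$ is NDIP.
\end{theorem}

\begin{proof}
Suppose that $\varphi(x;y)$ has DIP. Take $N$ and $q$ from Proposition \ref{prop:fromDIP}, an $|N|^+$-saturated $M\succeq N$, and the corresponding type $r$. Let $(b_i)_{i<\omega}$ be Morley in $q$ over $M$, and let $a$ realize $\{\varphi(x;b_i):i<\omega\}$. By Ramsey's theorem and compactness, we may assume that $(b_i)_{i<\omega}$ is $Ma$-indiscernible. Let $(b'_i)_{i<\omega}$ be Morley in $r$ over $M$, with $b'_0=b_0$. We will realize $\varphi(x;b'_0)\wedge\varphi(x;b'_1)$, contradicting the choice of $r$.

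Put $A:=\langle Ma\rangle$, $B:=\langle Mb_0\rangle$ and $B':=\langle Mb'_1\rangle$. All terms below have parameters in $M$. Call two structures containing $M$ \emph{separated} if their $X$-sorts intersect in $X(M)$, and the meet of any point of one with any point of the other lies below a point of $M$.

\smallskip\noindent
\textbf{Step 1:} \emph{for every $P$-valued term $t(y)$ there is $m\in P(M)$ with $t(b_0)\sqcap t(b_1)\leqslant m$.}

Write $u_i=t(b_i)$. The points $u_0\sqcap u_1$ and $u_1\sqcap u_2$ are comparable. So $u_0\sqcap u_1\leqslant t(b_2)$ or $u_1\sqcap u_2\leqslant t(b_0)$.

In the first case we use that $\tp(b_2/Mb_0b_1)$ is finitely satisfiable in $M$, and replace $t(b_2)$ by a point of $M$. In the second case we use that $\tp(b_0/Mb_1b_2)$ is finitely satisfiable in $M$, by Lemma \ref{lem:heir}. This gives $m\in P(M)$ above $u_1\sqcap u_2$. By indiscernibility, $m$ is also above $u_0\sqcap u_1$.

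\smallskip\noindent
\textbf{Step 2:} \emph{$A$ and $B$ are separated, and so are $B$ and $B'$.}

Let $u_0=t(b_0)$ be a point of $B$, and let $u_1$ and $m$ be as in Step 1. For $w\in P(A)$, the points $w\sqcap u_0$ and $w\sqcap u_1$ are comparable. The smaller one lies below $u_0\sqcap u_1\leqslant m$. Since $b_0\equiv_Ab_1$, both lie below $m$. Thus $w\sqcap u_0\leqslant m$ for all $w\in P(A)$, and in particular for all $w\in P(M)$. As $\tp(b'_1/Mb_0)$ is finitely satisfiable in $M$, the same inequality holds for all $w\in P(B')$.

The same finite satisfiability gives $X(B)\cap X(B')=X(M)$. If $c=t'(b_0)$ belongs to $X(A)$, for a term $t'$, then also $c=t'(b_1)$. Since $\tp(b_1/Mb_0)$ is finitely satisfiable in $M$, we get $c\in M$.

\smallskip\noindent
\textbf{Step 3:} \emph{amalgamating the trees.}

Consider the reduct $\FC_0:=(P(\FC),\leqslant)$ and its elementary submodel $P(M)$. Its theory is NIP, as is the theory of any tree (\cite{Pa}; see also \cite{Si}). Let $\bar t(y)$ list all $P$-valued terms, and let $\bar w$ enumerate $P(A)$. Let $\hat q(\bar z)$ consist of the $\{\leqslant\}$-formulas $\theta(\bar z,d)$, with $d\subseteq\FC_0$, such that $\theta(\bar t(y),d)\in q$.

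The type $\hat q$ is a coheir over $P(M)$, because $q$ is finitely satisfiable in $M$. It is an heir over $P(M)$ by Lemma \ref{lem:heir}. The sequence $(\bar t(b_i))_{i<\omega}$ is Morley in $\hat q$ over $P(M)$, and it is indiscernible over $\bar w$. By Fact \ref{fact:CK}, the type of $\bar w$ over $\bar t(b_0)$ in $\FC_0$ does not divide over $P(M)$. Applying this to the $P(M)$-indiscernible sequence $(\bar t(b'_i))_{i<\omega}$, we find $\bar w'$ such that
$$\bar w'\,\bar t(b'_i)\equiv\bar w\,\bar t(b_0)\quad\text{in }\FC_0,\qquad i=0,1.$$

Let $E:=\langle AB\rangle$. By saturation, the map $\bar w\,\bar t(b_0)\mapsto\bar w'\,\bar t(b'_i)$ extends to a $\{\leqslant\}$-elementary map $g_i\colon P(E)\to\FC_0$. This map preserves $\sqcap$ and fixes $P(M)$ pointwise.

\smallskip\noindent
\textbf{Step 4:} \emph{amalgamating the antichains.}

We extend $g_0$ and $g_1$ to $X(E)=X(A)\cup X(B)$. On $X(B)$, let $g_i(t'(b_0)):=t'(b'_i)$. On $X(A)\setminus X(M)$, let both maps be one and the same bijection onto a set of new elements. By Step 2, the extended maps are well defined and injective.

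Let $E_i$ be the image of $E$ under $g_i$, with the structure transported from $E$. Let $E_2:=\langle BB'\rangle$, computed in $\FC$. The maps $g_0$ and $g_1$ agree on $A$; call its image $A'$. Moreover, $g_0$ is the identity on $B$, and $g_1$ restricts to an isomorphism $B\to B'$. Hence
$$E_0=\langle A'B\rangle,\qquad E_1=\langle A'B'\rangle,\qquad E_2=\langle BB'\rangle.$$
By Step 2 and the choice of the $g_i$, the structures $A'$, $B$, $B'$ are pairwise separated, with meets computed in $\FC_0$.

We check the assumptions of Lemma \ref{lem:glue}, where $S$ is the subtree of $\FC_0$ generated by the $P(E_s)$. Any two of the $E_s$ have the form $\langle FG\rangle$ and $\langle FG'\rangle$, where $F,G,G'$ are $A',B,B'$ in some order. They have $F$ as a common substructure, and their $X$-sorts intersect in $X(F)$.

Let $v$ be a point of $\langle FG\rangle$ and $v'$ a point of $\langle FG'\rangle$. By Lemma \ref{lem:generated}, $v$ lies below a point of $F$ or $G$, and $v'$ lies below a point of $F$ or $G'$. If one of them lies below a point of $F$, then so does $v\sqcap v'$. Otherwise, since $G$ and $G'$ are separated, $v\sqcap v'$ lies below a point of $M\subseteq F$.

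So there is an antichain structure containing $E_0$, $E_1$ and $E_2$ as substructures. Let $h$ embed it into $\FC$ over $E_2$. The embeddings $hg_0,hg_1\colon E\to\FC$ are elementary maps, by quantifier elimination. They send $a$ to one and the same tuple $a'$, and they send $b_0$ to $b'_0$ and $b'_1$, respectively. Hence $\models\varphi(a';b'_0)\wedge\varphi(a';b'_1)$, the desired contradiction.
\end{proof}

\begin{corollary}
The $\omega$-categorical theory $\Tac$ has ATP, and yet:
\begin{enumerate}
\item all the ranks $\tilde D_Q$ and $D^*_Q$ are finite;
\item Kim's lemma for strongly bi-invariant types holds over every set;
\item there is no infinite grid in the sense of \cite{H2}.
\end{enumerate}
In particular, the second part of \cite[Question 6.22]{DH} and \cite[Question 1.6]{H1} have negative answers.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:fraisse} and Theorem \ref{thm:example}, $\Tac$ has ATP and is NDIP. Items (1) and (2) follow from Theorem \ref{thm:main} and Corollary \ref{cor:tilde}. Item (3) follows from (2), since by \cite{H2} an infinite grid yields a formula which divides along a coheir but not along a strongly bi-invariant extension of the same type.
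\end{proof}

\end{document}
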